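# On the stochastic Magnus expansion for SPDEs: an order barrier, and forward splitting of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse time discretizations of linear second-order SPDEs with gradient noise that are based on the stochastic Magnus expansion. For uniformly parabolic equations, the exponential of the truncated expansion converges uniformly in the spatial mesh up to strong order three, and it can be unstable from order four on. Our main result removes this barrier. Almost surely, the truncated expansion is reproduced by a product of exponentials of the individual operators, in which the parabolic operator only runs forward in time and the number of factors has finite moments. This gives splitting schemes of every strong order, with a bounded expected number of exponentials per step, for possibly degenerate equations with non-commuting noise. They need no relation between time step and mesh size, and at the level of the SPDE they preserve positivity. In the uniformly parabolic case they approximate the stochastic fundamental solution with full order.

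## 1 Introduction

The Magnus expansion (ME) represents the solution of a linear differential equation as the exponential of a series of commutators. Kamm, Pagliarani and Pascucci [KPP1] extended it to Itô equations and proposed it as a solver for stochastic partial differential equations (SPDEs): discretize in space, truncate the series, and exponentiate. They left the error analysis open. It does not follow from their convergence theorem, whose constants involve matrix norms that blow up as the mesh is refined. Here we carry out this analysis, find an order barrier, and show how to remove it.

On the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, consider

$$
du_t=Lu_t\,dt+\sum_{j=1}^qG_ju_t\,dW^j_t,\qquad u_0=\varphi, \tag{1.1}
$$

where $W$ is a $q$-dimensional Brownian motion and

$$
L=\tfrac12\sum_{i,k}a^{ik}\partial_i\partial_k+b\cdot\nabla+c,\qquad G_j=\sigma_j\cdot\nabla+\beta_j .
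$$

The coefficients are real, smooth, deterministic and independent of time. We assume that $a-\sum_j\sigma_j\sigma_j^\top=\sum_i\tau_i\tau_i^\top$ for finitely many smooth vector fields $\tau_1,\tau_2,\dots$, which may vanish. The equation is *uniformly parabolic* if the $\tau_i$ span $\mathbb R^d$ at every point. Its Stratonovich form is

$$
du_t=G_0u_t\,dt+\sum_{j=1}^qG_ju_t\circ dW^j_t,\qquad G_0=-\tfrac12\sum_{i\ge1}V_i^*V_i+V_0, \tag{1.2}
$$

with $V_i=\tau_i\cdot\nabla$ and $V_0=\sigma_0\cdot\nabla+\beta_0$ for suitable $\sigma_0,\beta_0$.

On a grid of mesh $\mu=2\pi/K$, we replace $\nabla$ by the forward difference $D$ in $V_i$, $i\ge1$, and by the centred difference in $V_0,G_1,\dots,G_q$. Then (1.2) becomes a linear system of SDEs. We keep the same symbols, and let $\mu=0$ stand for the SPDE itself, with $D=\nabla$. With $\langle\cdot,\cdot\rangle$ the $L^2$ product on the grid or the torus, we set

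$$
\Lambda=I+\sum_iD_i^*D_i,\qquad \langle v,w\rangle_s=\langle\Lambda^sv,w\rangle,\qquad \|v\|_s^2=\langle v,v\rangle_s,\qquad s\in\mathbb Z .
$$

Fix $p\in\mathbb N$ and $T>0$, and put $h=T/N$, $t_k=kh$. Following a suggestion in [KPP1, §2.2], give weight one to each $dW^j$ and weight two to $dt$. Let $Y$ be the sum of the terms of weight at most $2p$ in the ME over one time step. The *Magnus scheme* advances by $e^Y$.

Two obstacles stand in the way of high order. The commutators in $Y$ are operators of increasing order with random signs, so $e^Y$ need not be stable. Splitting methods avoid commutators, but beyond order two the deterministic ones must run the parabolic operator backward in time.

### 1.1 Description of the main results

We say that a scheme $\tilde u_{k+1}=\Phi_k\tilde u_k$, $\tilde u_0=\varphi$, *has order $p$* if, for every $s\in\mathbb Z$, all $h\le h_0$ and all smooth $\varphi$,

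$$
\max_{k\le N}\mathbb E\big[\|\tilde u_k-u_{t_k}\|_s^2\,1_{\Omega_h}\big]\le Ch^{2p}\|\varphi\|_{s+r}^2,\qquad r=4p(p+1). \tag{1.3}
$$

Here $C$ and $h_0>0$ are independent of $\mu$ and $\varphi$. The event $\Omega_h$ does not depend on the equation or on $\mu$, and $\mathbb P(\Omega_h^c)=O(h^\ell)$ for every $\ell$. The scheme has order $p$ *for rough data* if, in the same sense, for all $s,s'\in\mathbb Z$,

$$
\mathbb E\big[\|\tilde u_N-u_T\|_s^2\,1_{\Omega_h}\big]\le Ch^{2p}\|\varphi\|_{s'}^2 . \tag{1.4}
$$

In our schemes the exceptional steps can be recognized from the input data. If $\Phi_k$ is set to zero on them, both estimates hold without the indicator.

**Theorem 1.1.** *Let $p,q\in\mathbb N$. There are an integer $m\ge1$ and vectors $y_1,\dots,y_m\in\mathbb R^q$, which are Borel functions of the iterated integrals of weight at most $2p$ of the rescaled Brownian motion on one step, such that the product*

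$$
\Phi=\Pi_m\cdots\Pi_1,\qquad \Pi_i=e^{\sqrt h\,y_i^qG_q}\cdots e^{\sqrt h\,y_i^1G_1}\,e^{(h/m)G_0}, \tag{1.5}
$$

*has the following properties. The functions $m,y_i$ depend only on $p$ and $q$.*

*(i) The variable $m$ has finite moments of all orders, and $\Phi$ has the same ME as the solution up to weight $2p$, in the sense of (2.6) below.*

*(ii) For every equation (1.2) and every $\mu\ge0$, the scheme with steps (1.5) has order $p$. For $\mu=0$ it preserves non-negativity.*

*(iii) If the equation is uniformly parabolic, the scheme has order $p$ for rough data.*

Thus the Lie–Trotter method reaches any order, at an expected cost of $(q+1)\mathbb E m$ exponentials per step, once its noise increments are chosen suitably. The second theorem shows exactly how far a single exponential goes.

**Theorem 1.2.** *Let the equation be uniformly parabolic, and let $\mu>0$.*

*(i) If $p\le3$, the Magnus scheme has order $p$, also for rough data. If $p\ge4$, the same holds under the restriction $h\le c_0\mu$, for any fixed $c_0$.*

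*(ii) Let $p\ge4$ and $h>0$. For the equation*

$$
du=\Delta u\,dt+\cos x_1\,(u+\partial_2u)\circ dW\qquad\text{on }\mathbb T^2, \tag{1.6}
$$

*there is almost surely $c>0$ such that, for all small $\mu$, the matrix $e^Y$ has an eigenvalue of modulus at least $\exp(c\mu^{1-p})$. In particular, (1.3) fails without a restriction on the step.*

The restriction in (i) is of hyperbolic type, whereas the explicit Euler scheme needs $h\le c\mu^2$.

The proof of Theorem 1.1 (i) cuts the step into many blocks. On each block a Lie–Trotter product reproduces the Brownian iterated integrals up to a small error. With overwhelming probability, the iterated integrals of some block lie well inside the set that forward products can reach, and that block absorbs all the errors exactly. Convergence of both schemes then follows from an energy that is corrected along the step, so that the noise enters at first order only through a centred term. The barrier appears at weight seven, with the first commutator of differential order four.

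Both schemes take the iterated integrals as input, and we do not address their simulation (see [Fo, KR]). The $y_i$ solve a polynomial system that is independent of the equation and of the mesh. We have not optimized the bound on $m$, and we report no numerical tests.

### 1.2 Review of the literature and comparison

The first related line of work concerns exponential integrators. The stochastic ME goes back to [Be], and its strong order for matrices of fixed size is studied in [LMW]. Its use for SPDEs was proposed and tested in [KPP1, KPP2]. For Schrödinger equations, Hochbruck and Lubich [HL] obtained bounds uniform in the mesh from the fact that commutators lose a derivative less than products, and we use the same observation. For deterministic parabolic problems, order two is proved in [GOT], and the difficulties caused by commutators motivate the methods of [BCT]. The Magnus-type SPDE scheme of [TM] is of low order and does not treat gradient noise. To our knowledge, neither the analysis in Theorem 1.2 nor the barrier was known.

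The second line concerns splitting. Gyöngy and Krylov [GK] proved strong order one for the splitting-up method for degenerate SPDEs, and our energy estimates are related to theirs. In the deterministic case, forward splitting cannot exceed order two [Sh, Su, GoK]. The idea of replacing Brownian motion by a piecewise linear path with prescribed iterated integrals is used in cubature [LV] for weak approximation. Foster, dos Reis and Strange [FRS] used it to obtain strong order $3/2$ for SDEs under a commutativity condition. Their paper is the closest to Theorem 1.1. What is new here is exact matching at every order with forward time steps, the moment bounds on the number of factors, and stability for unbounded operators.

Arbitrary order has been reached for other kinds of approximation, such as Taylor expansions of semilinear SPDEs [Je] and Feynman–Kac functionals in filtering [CO]. For smooth data one can also cut off high frequencies and apply a Taylor scheme, which gives up positivity and the splitting structure. We know of no earlier splitting scheme of order greater than one for (1.1).

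Section 2 constructs the schemes and proves the convergence statements. Section 3 proves the barrier and gives applications.

## 2 Factorized stochastic ME

Constants $C$ are independent of $h$ and $\mu$.

### 2.1 Preliminaries

Let $\Theta_i$ be translation by $\mu$ in direction $i$. Then $D_i=(\Theta_i-I)/\mu$, and the centred difference is $\frac12(I+\Theta_i^{-1})D_i$. For $\mu=0$ put $\Theta_i=I$. We assign orders to the following generators:

- order $0$ to $\Theta_i^{\pm1}$, and to multiplication by a real function $c$, which may depend on $\mu$ but stays bounded in $C^\infty$;
- order $1$ to $D_i$;
- order $-1$ to the scalar $\mu$, and order $-2$ to $\Lambda^{-1}$.

Let $\mathcal D_k$ consist of the families, indexed by $\mu$, of finite sums of products of generators of total order at most $k$. We call $P\in\mathcal D_k$ *balanced* if $P^*-(-1)^kP\in\mathcal D_{k-1}$.

**Lemma 2.1.** *Let $P\in\mathcal D_k$ and $Q\in\mathcal D_l$.*

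*(a) $P^*\in\mathcal D_k$, and $|\langle Pv,w\rangle|\le C\|v\|_s\|w\|_{k-s}$ for all $s\in\mathbb Z$.*

*(b) $[P,Q]\in\mathcal D_{k+l-1}$, and this commutator is balanced if $P$ and $Q$ are.*

*(c) If $P$ is balanced and $k$ is odd, then $P^*Q+QP\in\mathcal D_{k+l-1}$.*

*Proof.* For (a) it suffices to treat the generators. We have $D_i^*=-\Theta_i^{-1}D_i$. Multiplication by $c$ is bounded in $\|\cdot\|_s$, by the Leibniz rule if $s\ge0$ and by duality if $s<0$. The other generators are Fourier multipliers of the stated order; for $\mu$, use $\mu^2\Lambda\le C$.

The non-zero commutators of generators are

$$
[D_i,c]=(D_ic)\Theta_i,\qquad[\Theta_i,c]=\mu(D_ic)\Theta_i,\qquad [Z^{-1},c]=-Z^{-1}[Z,c]Z^{-1}\quad(Z=\Theta_i,\Lambda).
$$

Each lowers the total order by one, so the Leibniz rule gives the first claim in (b). The second follows from $[P,Q]^*=-[P^*,Q^*]$. For (c), write $P^*Q+QP=(P^*+P)Q+[Q,P]$. ∎

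The operators $V_0,G_1,\dots,G_q$ are balanced in $\mathcal D_1$, and $G_0$ is balanced in $\mathcal D_2$. Fix $s\in\mathbb Z$ and put

$$
B_j=G_j^*\Lambda^s+\Lambda^sG_j,\qquad A(y)=\Lambda^s+\sum_{j=1}^qy^jB_j,\qquad y\in\mathbb R^q .
$$

By Lemma 2.1 (c), the $B_j$ are symmetric elements of $\mathcal D_{2s}$.

**Lemma 2.2.** *There are $\varepsilon>0$ and $\nu\ge0$, with $\nu>0$ in the uniformly parabolic case, such that for $|y|\le\varepsilon$ and $1\le j\le q$,*

$$
\tfrac12\|v\|_s^2\le\langle A(y)v,v\rangle\le2\|v\|_s^2, \tag{2.1}
$$

$$
2\langle A(y)v,G_0v\rangle\le-\nu\|v\|_{s+1}^2+C\|v\|_s^2, \tag{2.2}
$$

$$
\big|2\langle A(y)v,G_jv\rangle-\langle B_jv,v\rangle\big|\le C|y|\,\|v\|_s^2 . \tag{2.3}
$$

*Proof.* Lemma 2.1 (a) gives (2.1). Part (c) gives (2.3), and bounds the contribution of $V_0$ to (2.2). The contribution of $V_i$ is

$$
-\langle A(y)V_iv,V_iv\rangle-\langle[V_i,A(y)]v,V_iv\rangle\le-\tfrac14\|V_iv\|_s^2+C\|v\|_s^2 .
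$$

This proves (2.2) with $\nu=0$. In the uniformly parabolic case each $D_k$ is a combination of the $V_i$ with smooth coefficients. Hence $\|v\|_{s+1}^2\le\|v\|_s^2+C\sum_i\|V_iv\|_s^2$, and we may take $\nu>0$. ∎

For $\mu=0$ and smooth $\varphi$, equation (1.1) has a unique solution, which is continuous and square integrable in every Sobolev space (see [GGK]; the periodic case is the same). The operators $e^{tG_0}$, $t\ge0$, and $e^{tG_j}$, $t\in\mathbb R$, are then given by the Feynman–Kac formula and by characteristics. They preserve smoothness and non-negativity.

**Lemma 2.3.** *For $t\le T$ we have $\mathbb E\|u_t\|_s^2\le C\|\varphi\|_s^2$. In the uniformly parabolic case, $\mathbb E\|u_t\|_s^2\le C\|\varphi\|_{s'}^2$ for all $s,s'$ and $T/3\le t\le T$.*

*Proof.* The Itô drift of $\|u\|_s^2$ is $2\langle u,G_0u\rangle_s+\sum_j\langle B_ju,G_ju\rangle$. By (2.2) and Lemma 2.1 (c), it is at most $-\nu\|u\|_{s+1}^2+C\|u\|_s^2$. This gives the first claim. If $\nu>0$, it also gives

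$$
t\,\mathbb E\|u_t\|_{s+1}^2\le C\int_0^t\mathbb E\|u_{t'}\|_{s+1}^2\,dt'\le C\|\varphi\|_s^2 .
$$

Apply this on finitely many consecutive intervals. ∎

### 2.2 Formal derivation

We work with formal series in non-commuting letters $e_0,\dots,e_q$, where $e_0$ has weight two and the others have weight one. The dilation $\delta_h$ multiplies terms of weight $k$ by $h^{k/2}$. On polynomials we use the Euclidean norm $|\cdot|$ of the coefficients, and define a linear map $\mathbf G$ by

$$
\mathbf G(e_{j_1}\cdots e_{j_k})=G_{j_k}\cdots G_{j_1}.
$$

It sends polynomials of weight at most $k$ into $\mathcal D_k$.

Rescale the Brownian motion on one step to a standard one on $[0,1]$, still written $W$. Let $S$ be the signature of $(t,W_t)$, that is, the series of its iterated Stratonovich integrals. Formally, the solution operator over the step is $\mathbf G(\delta_hS)$. The series $\log S$ is a Lie series. If $\lambda$ is its part of weight at most $2p$, then

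$$
Y=\mathbf G(\delta_h\lambda)=hG_0+\sqrt h\sum_{j=1}^qW_1^jG_j+\sum_Rc_RR . \tag{2.4}
$$

Here $R$ runs over a fixed finite set of iterated commutators. Each contains $k\ge0$ copies of $G_0$ and $l\ge1$ noise operators, with $k+l\ge2$ and $2k+l\le2p$. By Lemma 2.1 (b),

$$
R\ \text{is balanced in }\mathcal D_{k+1},\qquad k\le p-1,\qquad |c_R|\le C|\lambda|\,h^{k+l/2}. \tag{2.5}
$$

For $p\le3$ these operators have order at most three, and their symmetric parts have order at most two. The dissipation of $hG_0$ can therefore control them. This is no longer so for $p\ge4$.

To avoid commutators, put $\pi_t(y)=e^{te_0}e^{y^1e_1}\cdots e^{y^qe_q}$. We look for $m$ and $y_1,\dots,y_m$ such that

$$
\pi_{1/m}(y_1)\cdots\pi_{1/m}(y_m)=S\qquad\text{up to weight }2p. \tag{2.6}
$$

The operator associated with the left-hand side is (1.5).

### 2.3 Existence of the factorization

In this subsection all terms of weight greater than $2p$ are set to zero. Let $\mathfrak h$ be the ideal generated by $e_1,\dots,e_q$ in the Lie algebra generated by all the letters. Put $\mathcal G_t=\exp(te_0+\mathfrak h)$. Then $\mathcal G_t\mathcal G_{t'}=\mathcal G_{t+t'}$ and $S\in\mathcal G_1$. Define the compact sets

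$$
\mathcal R_m=\big\{\pi_{1/m}(y_1)\cdots\pi_{1/m}(y_m):\ |y_i^j|\le m\big\}\subset\mathcal G_1 .
$$

Inserting zero increments shows that $\mathcal R_m\subset\mathcal R_n$ whenever $m$ divides $n$.

The first lemma is a discrete-time form of the maximal-rank argument of Chow and Krener [Kr].

**Lemma 2.4.** *There are $m_0\in\mathbb N$, $g_0\in\mathcal G_1$ and $\eta>0$ such that*

$$
\{g\in\mathcal G_1:|g-g_0|<2\eta\}\subset\mathcal R_{m_0},\qquad \mathbb P(|S-g_0|<\eta)>0 .
$$

*Proof.* Let $F_m(y)=\pi_1(y_1)\cdots\pi_1(y_m)\in\mathcal G_m$. Let $E\subset\mathfrak h$ be the image of $dF_m(y)F_m(y)^{-1}$. Choose $m$ and $y$ so that $\dim E$ is maximal, and put $g=F_m(y)$.

Appending factors can only enlarge $E$, so by maximality it leaves $E$ unchanged. Append any finite product $g'$ of factors $\pi_1(z)$, followed by $\pi_1(0)$, and differentiate in the last increment. This shows that $\mathrm{Ad}_g^{-1}E$ contains

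$$
E'=\operatorname{span}\{\mathrm{Ad}_{g'\pi_1(0)}e_j:\ g'\text{ as above},\ 1\le j\le q\}.
$$

The finite-dimensional space $E'$ is invariant under each $\mathrm{Ad}_{\pi_1(z)}$, hence under its inverse. It is therefore invariant under $\mathrm{Ad}_{\exp e_j}$ for $0\le j\le q$. These maps are unipotent, so $E'$ is invariant under their logarithms $\mathrm{ad}_{e_j}$. It also contains $e_1,\dots,e_q$. Thus $E'=\mathfrak h$, and $F_m$ is a submersion at $y$.

Apply $\delta_{1/m}$, and take for $m_0$ a multiple of $m$ large enough for the bound on the increments. This gives the inclusion.

By the support theorem [FV, Chapters 13 and 19], the support of $S$ contains the signature of $(t,w_t)$ for every piecewise linear path $w$. The point $g_0$ is a limit of such signatures: replace each $e^{y^je_j}$ by $e^{\epsilon e_0+y^je_j}$, and shorten the time factors accordingly. Hence $g_0$ lies in the support. ∎

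**Lemma 2.5.** *Let $S^{(n)}=\prod_{i=1}^n\pi_{1/n}(W_{i/n}-W_{(i-1)/n})$. For every $\ell$, $\mathbb E|S-S^{(n)}|^\ell\le C_\ell n^{-\ell/2}$.*

*Proof.* Let $g_i$ be the signature over the $i$-th subinterval, and $\tilde g_i$ the $i$-th factor of $S^{(n)}$. The pairs $(g_i,\tilde g_i)$ are independent. Their two members agree in weights zero and one, and their parts of weight two have the same mean $n^{-1}(e_0+\frac12\sum_{j\ge1}e_j^2)$. By scaling:

- $\tilde g_i-1$ is $O(n^{-1/2})$ in $L^2$ and has mean $O(n^{-1})$;
- $g_i-\tilde g_i$ is $O(n^{-1})$ in $L^2$ and has mean $O(n^{-3/2})$.

The difference $\Delta_i=g_1\cdots g_i-\tilde g_1\cdots\tilde g_i$ satisfies $\Delta_i=\Delta_{i-1}\tilde g_i+g_1\cdots g_{i-1}(g_i-\tilde g_i)$. The partial signatures are bounded in $L^2$. Expanding the square, we find that $a_i=\mathbb E|\Delta_i|^2$ satisfies

$$
a_i\le(1+C/n)a_{i-1}+Cn^{-3/2}a_{i-1}^{1/2}+Cn^{-2}.
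$$

Hence $a_n\le C/n$. The coordinates lie in the Wiener chaoses of order at most $2p$, where all $L^\ell$ norms are equivalent [Ja, Theorem 5.10]. ∎

**Proposition 2.6.** *The random variable $m=\min\{n:S\in\mathcal R_n\}$ has finite moments of all orders.*

*Proof.* Cut $[0,1]$ into $M$ equal blocks. By Chen's identity and scaling, $S=\delta_{1/M}(S_1\cdots S_M)$, where the $S_j$ are independent copies of $S$. Let $n$ be a multiple of $m_0$, and let $\tilde S_j$ be the approximation of $S_j$ from Lemma 2.5.

By Lemmas 2.4 and 2.5 and Markov's inequality, the following hold outside an event of probability $O(M^{-\ell})$, for every $\ell$ and uniformly in $n$:

- there is an index $i$ with $|S_i-g_0|<\eta$;
- for all $j$, we have $|S_j|,|\tilde S_j|\le M$ and $|S_j-\tilde S_j|\le Mn^{-1/2}$;
- all increments that occur in the $\tilde S_j$ are at most $M$.

For this $i$, define

$$
g=(\tilde S_1\cdots\tilde S_{i-1})^{-1}\,S_1\cdots S_M\,(\tilde S_{i+1}\cdots\tilde S_M)^{-1}\in\mathcal G_1 .
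$$

A product of more than $2p$ elements without constant term vanishes. Hence all the partial products above, and their inverses, are bounded by a fixed power of $M$. Telescoping gives $|g-S_i|\le CM^cn^{-1/2}$, where the integer $c$ depends only on $p$.

Take $n=m_0M^{2c+2}$. For large $M$ we get $|g-g_0|<2\eta$, so $g\in\mathcal R_{m_0}\subset\mathcal R_n$. Therefore

$$
S=\delta_{1/M}\big(\tilde S_1\cdots\tilde S_{i-1}\,g\,\tilde S_{i+1}\cdots\tilde S_M\big)\in\mathcal R_{Mn}.
$$

We have shown that $\mathbb P(m>m_0M^{2c+3})=O(M^{-\ell})$ for every $\ell$. ∎

We now fix the $y_i$. If $W_1^1>0$, take the lexicographically smallest solution of (2.6) with $|y_i^j|\le m$. If $W_1^1<0$, take minus the solution chosen for $-W$; this is possible because $m$ is the same for $W$ and $-W$. The rule is Borel and odd in $W$. This proves **Theorem 1.1 (i)**.

### 2.4 Convergence analysis

Both schemes can be written as $\Phi v=v_1$, where

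$$
\dot v_\theta=\mathbf G(\delta_h\dot\gamma_\theta)\,v_\theta,\qquad v_0=v,\qquad\theta\in[0,1]. \tag{2.7}
$$

For the Magnus scheme, take $\gamma_\theta=\theta\lambda$ and $\rho=|\lambda|$. For (1.5), let $\gamma$ be the polygon with successive increments $e_0/m,\ y_1^1e_1,\dots,y_1^qe_q,\ e_0/m,\dots$, run at constant speed, and take $\rho=1+qm^2$.

Write $\dot\gamma^j$ for the coefficient of $e_j$ in $\dot\gamma$, and set

$$
\tilde S=\sum_{k\ge0}\int_{0<\theta_1<\dots<\theta_k<1}\dot\gamma_{\theta_1}\cdots\dot\gamma_{\theta_k}\,d\theta_1\cdots d\theta_k .
$$

In both cases:

1. $|\dot\gamma|\le\rho$, and $\rho\ge1$ has finite moments of all orders.
2. $\dot\gamma^0\ge0$, $\int_0^1\dot\gamma^0=1$, and $\int_0^1\dot\gamma^j=W_1^j$ for $j\ge1$.
3. $\tilde S$ and $S$ agree up to weight $2p$.
4. Replacing $W$ by $-W$ fixes $\rho$ and multiplies the parts $S_k,\tilde S_k$ of weight $k$ by $(-1)^k$.

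Let $\Gamma=\{\rho\le h^{-1/4}\}$ and $\hat\Phi=1_\Gamma\Phi$. By property 1, $\mathbb P(\Gamma^c)=O(h^\ell)$ for every $\ell$. In the next two lemmas, each scheme is considered under the hypotheses of its theorem. The step $h$ is small, depending on $s$ but not on $\mu$.

**Lemma 2.7 (stability).** *On $\Gamma$ we have $\|v_{\theta'}\|_s\le C\|v_\theta\|_s$ for $\theta\le\theta'$. Moreover,*

$$
\mathbb E\|\hat\Phi v\|_s^2+\nu'h\,\mathbb E\|\hat\Phi v\|_{s+1}^2\le(1+Ch)\|v\|_s^2, \tag{2.8}
$$

*where $\nu'\ge0$, and $\nu'>0$ in the uniformly parabolic case.*

*Proof.* Work on $\Gamma$. Let $\xi^j_\theta=\sqrt h\int_\theta^1\dot\gamma^j$, $1\le j\le q$, be the noise increment still to come. Then $|\xi_\theta|\le\sqrt h\rho\le\varepsilon$. Put $\mathcal E(\theta)=\langle A(\xi_\theta)v_\theta,v_\theta\rangle$, so that

$$
\mathcal E'=2\big\langle A(\xi_\theta)v_\theta,\mathbf G(\delta_h\dot\gamma_\theta)v_\theta\big\rangle-\sqrt h\sum_{j=1}^q\dot\gamma^j_\theta\langle B_jv_\theta,v_\theta\rangle .
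$$

We claim that

$$
\mathcal E'\le-\tfrac\nu2h\,\dot\gamma^0_\theta\,\|v_\theta\|_{s+1}^2+Ch\rho^2\mathcal E. \tag{2.9}
$$

The term in $e_0$ is bounded by (2.2). By (2.3), the terms in $e_1,\dots,e_q$ and the last sum together contribute at most $Ch\rho^2\|v_\theta\|_s^2$. For (1.5) there are no other terms, and (2.1) gives (2.9).

For the Magnus scheme, $\dot\gamma^0=1$ and $\nu>0$, and we must add the commutators in (2.4). We use (2.5) and Lemma 2.1.

- If $k=0$, then $R$ is balanced in $\mathcal D_1$ and contributes at most $Ch\rho\|v_\theta\|_s^2$.
- If $k=1$ or $k=2$, then $R^*A+AR\in\mathcal D_{2s+2}$. The contribution is at most $Ch^{3/2}\rho\|v_\theta\|_{s+1}^2$.
- If $k\ge3$, which requires $p\ge4$, then $\mu^{k-1}R\in\mathcal D_2$. The contribution is at most $Ch^{3/2}\rho\,(h/\mu)^{k-1}\|v_\theta\|_{s+1}^2$, and $h/\mu\le c_0$.

Since $h^{3/2}\rho\le h^{5/4}$, half of the dissipation absorbs the last two kinds of terms. This proves (2.9).

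As $h\rho^2\le1$, the first assertion follows from (2.9) and (2.1). Integrate (2.9), and apply the first assertion with $s+1$ to the dissipation term. Since $\xi_1=0$ and $\xi_0=\sqrt hW_1$, we obtain

$$
\|\Phi v\|_s^2+\nu'h\|\Phi v\|_{s+1}^2\le e^{Ch\rho^2}\mathcal E(0)\le(1+Ch\rho^2)\|v\|_s^2+\sqrt h\sum_jW_1^j\langle B_jv,v\rangle .
$$

Multiply by $1_\Gamma$ and take expectations. The last sum disappears by property 4. ∎

**Lemma 2.8 (consistency).** *Let $X$ be the exact solution operator over one step, and put $\kappa=1_\Gamma\tilde S_{2p+1}-S_{2p+1}$. Then $\kappa$ is centred, its moments are bounded uniformly in $h$, and*

$$
(\hat\Phi-X)v=h^{p+1/2}\mathbf G(\kappa)v+Jv,\qquad\mathbb E\|Jv\|_s^2\le Ch^{2p+2}\|v\|_{s+r}^2. \tag{2.10}
$$

*Moreover,*

$$
|\langle(\hat\Phi-I)v,f\rangle_s|\le C\sqrt h\,\rho^2\,\|v\|_s\|f\|_{s+2p}. \tag{2.11}
$$

*Proof.* The claims on $\kappa$ follow from properties 1 and 4.

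Iterate the Itô form of the equation until every remainder has weight $2p+2$ or $2p+3$. By the Itô isometry and Lemma 2.3, the remainders are $O(h^{p+1}\|v\|_{s+r})$ in mean square. Conversion from Itô to Stratonovich integrals preserves weight, so the other terms add up to $\sum_{k\le2p+1}h^{k/2}\mathbf G(S_k)v$.

On $\Gamma$, iterate (2.7) $2p+2$ times. The remainder contains $2p+2$ operators of order at most $2p$, each with coefficients $O(\sqrt h\rho)$, applied to some $v_\theta$. By Lemma 2.7 with index $s+r$, its norm is at most $C(\sqrt h\rho)^{2p+2}\|v\|_{s+r}$. The explicit terms of weight at least $2p+2$ satisfy the same bound. The remaining ones add up to $\sum_{k\le2p+1}h^{k/2}\mathbf G(\tilde S_k)v$.

Subtract the two expansions and use property 3. The terms of weight at most $2p$ survive only on $\Gamma^c$, where their mean square is $O(h^\ell\|v\|_{s+r}^2)$ for every $\ell$. This proves (2.10).

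On $\Gamma$ we have $(\Phi-I)v=\int_0^1\mathbf G(\delta_h\dot\gamma_\theta)v_\theta\,d\theta$, so (2.11) follows from Lemmas 2.1 (a) and 2.7. On $\Gamma^c$ it holds because $\hat\Phi=0$ and $\sqrt h\rho^2\ge1$. ∎

The passage from local to global errors follows Milstein's scheme of proof [MT]. Estimate (2.11) moves the unbounded operators onto the smooth local error.

**Proof of Theorem 1.1 (ii), (iii) and of Theorem 1.2 (i).** Let $\Omega_h$ be the event that $\Gamma$ occurs at all $N$ steps. Put $\hat u_{k+1}=\hat\Phi_k\hat u_k$ with $\hat u_0=\varphi$. Then $\hat u_k=\tilde u_k$ on $\Omega_h$, so it suffices to bound $z_k=\hat u_k-u_{t_k}$ in mean square.

*Smooth data.* Normalize $\|\varphi\|_{s+r}=1$, and write $\epsilon_k^2=\mathbb E\|z_k\|_s^2$. By (2.10),

$$
z_{k+1}=\hat\Phi_kz_k+f_k+J_ku_{t_k},\qquad f_k=h^{p+1/2}\mathbf G(\kappa_k)u_{t_k}.
$$

The data of step $k$ are independent of $(z_k,u_{t_k})$, and $\kappa_k$ is centred. Hence $\mathbb E\langle z_k,f_k\rangle_s=0$. By (2.11) and Lemma 2.3,

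$$
|\mathbb E\langle\hat\Phi_kz_k,f_k\rangle_s|\le Ch^{p+1}\epsilon_k .
$$

By (2.8) and (2.10), the same bound holds with $J_ku_{t_k}$ in place of $f_k$. Therefore

$$
\epsilon_{k+1}^2\le(1+Ch)\epsilon_k^2+Ch^{p+1}\epsilon_k+Ch^{2p+1}\le(1+C'h)\epsilon_k^2+C'h^{2p+1}.
$$

Gronwall's lemma gives (1.3). For $\mu=0$, each factor in (1.5) preserves non-negativity.

*Rough data.* Assume uniform parabolicity. Let $a_k=\mathbb E\|\hat u_k\|_s^2$ and $b_k=\mathbb E\|\hat u_k\|_{s+1}^2$. By (2.8),

$$
a_{k+1}+\nu'hb_{k+1}\le(1+Ch)a_k,\qquad b_{k+1}\le(1+Ch)b_k .
$$

Hence $t_kb_k\le Ch\sum_{1\le i\le k}b_i\le Ca_0$. Applying this on consecutive intervals shows that the scheme gains any number of derivatives, in mean square, over a time of order $T$.

Let $n=\lfloor N/2\rfloor$. Let $\Psi$ and $X'$ be the numerical and exact solution operators from $t_n$ to $T$. Then

$$
z_N=\Psi z_n+(\Psi-X')u_{t_n},
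$$

and $(\Psi,X')$ is independent of $(z_n,u_{t_n})$. By the smoothing property and the estimate for smooth data,

$$
\mathbb E\|\Psi z_n\|_s^2\le C\,\mathbb E\|z_n\|_{s'-r}^2\le Ch^{2p}\|\varphi\|_{s'}^2 .
$$

By the estimate for smooth data and Lemma 2.3,

$$
\mathbb E\|(\Psi-X')u_{t_n}\|_s^2\le Ch^{2p}\,\mathbb E\|u_{t_n}\|_{s+r}^2\le Ch^{2p}\|\varphi\|_{s'}^2 .
$$

This proves (1.4). ∎

## 3 Examples and applications to SPDEs

### 3.1 Example: the order barrier

**Proof of Theorem 1.2 (ii).** Put $k=p-1\ge3$. The part of $S$ that is linear in $e_1$ equals $\big(\int_0^1e^{t\,\mathrm{ad}_{e_0}}e_1\,dW_t\big)e^{e_0}$. We invert the differential of the exponential map [KPP1, §2.1], which amounts to applying $\mathrm{ad}_{e_0}/(e^{\mathrm{ad}_{e_0}}-1)$. It follows that the coefficient of $\mathrm{ad}_{e_0}^ke_1$ in $\log S$ is

$$
\alpha=\frac1{k!}\int_0^1\mathcal B_k(t)\,dW_t,
$$

where $\mathcal B_k$ is the Bernoulli polynomial. Thus $\alpha\neq0$ almost surely. Fix such a realization. Constants may now depend on it and on $h$.

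The functions $f(x_1)e^{ix_2}$ form an invariant subspace of dimension $K$. On it, $G_0$ acts as $\Delta_\mu=-D_1^*D_1$ plus a bounded scalar, and $G_1$ acts as $\omega_\mu\cos x_1$, where $\omega_\mu=1+i\sin\mu/\mu$.

By Lemma 2.1 (b), a commutator of $k'$ copies of $\Delta_\mu$ and $l$ copies of $\cos x_1$ lies in $\mathcal D_{k'-l+1}$. Among the terms of (2.4), only the one with $k'=k$ and $l=1$ reaches order $k$. All others, including $hG_0$, have order at most $k-1$, hence norm $O(\mu^{1-k})$. On this subspace we therefore have

$$
\mu^kY=z\,\big(H_\mu+O(\mu)\big),\qquad H_\mu=(i\mu)^k\,\mathrm{ad}_{\Delta_\mu}^k(\cos x_1),\qquad z=\alpha h^{k+1/2}(1+i)\,i^k .
$$

Note that $\operatorname{Re}z\neq0$ for either parity of $k$.

The matrix $H_\mu$ is Hermitian. In the Fourier basis its only non-zero entries connect neighbouring frequencies $n$ and $n+1$, and they have modulus $\frac12|2\sin n\mu|^k+O(\mu)$. Hence $\|H_\mu\|\le C$, $\operatorname{tr}H_\mu=0$, and $K^{-1}\operatorname{tr}H_\mu^2$ has a positive limit.

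Let $\zeta_1,\dots,\zeta_K$ be the eigenvalues of $\mu^kY/z$. They are bounded, and their imaginary parts are $O(\mu)$. Their average is $O(\mu)$, while the average of their squares has a positive limit. So the average of $|\operatorname{Re}\zeta_j|$ is bounded below, and there are eigenvalues with $\operatorname{Re}\zeta_j\ge c$ as well as with $\operatorname{Re}\zeta_j\le-c$. For one of these, $\operatorname{Re}(z\zeta_j)\ge c'>0$ when $\mu$ is small. Thus $e^Y$ has an eigenvalue of modulus at least $\exp(c'\mu^{-k})$.

Finally, suppose that (1.3) held for all $\mu$. Apply it to the first step and sum over a real Fourier basis. This bounds $\mathbb E[\|e^Y\|^21_{\Omega_h}]$ by a power of $1/\mu$. By Fatou's lemma, that contradicts the almost sure growth just proved. ∎

### 3.2 Example: the number of factors must be random

Let $p\ge3$. The quantity $Q=\int_0^1(w_t-tw_1)^2\,dt$, where $w$ is the first noise component, is determined by the signature up to weight five. Consider any product of exponentials of single letters with at most $m$ time factors, of non-negative lengths $t_i$ with sum one. The corresponding $w$ is constant during each time factor, so

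$$
Q\ge\frac{w_1^2}{12}\sum_it_i^3\ge\frac{w_1^2}{12m^2}.
$$

For Brownian motion, $Q$ is independent of the unbounded variable $W_1^1$. The inequality therefore fails with positive probability, and no deterministic bound on $m$ is compatible with (2.6).

For a straight line $w_t=t$ we have $Q=0$, so the inequality fails for every $m$. This is the obstruction behind the deterministic barrier. A Brownian path has $Q>0$ almost surely, and Proposition 2.6 shows that at no weight does an obstruction persist for all $m$.

### 3.3 Applications to SPDEs

**Full discretization.** Let $\varphi$ be smooth and $s\ge0$. The difference between the solutions for $\mu>0$ and $\mu=0$ solves the discrete Itô equation on the grid, with free terms $f\,dt+\sum_jf_j\,dW^j$. By Taylor's formula these are $O(\mu)$ in every Sobolev norm, in mean square. In the computation of Lemma 2.3 they add at most $C(\|f\|_s^2+\sum_j\|f_j\|_{s+1}^2)$ to the drift. Hence, on $\Omega_h$, the root mean square error of (1.5) with respect to the SPDE is $O(h^p+\mu)$, for all small $h$ and all $\mu$. This includes degenerate equations, such as periodic versions of the kinetic equations in [KPP2].

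**Fundamental solutions.** Dirac masses on the torus or the grid are uniformly bounded in $\|\cdot\|_{s'}$ for $s'<-d/2$. By density, (1.4) applies to them. In the uniformly parabolic case, the fundamental solution of (1.2) at time $T$ is therefore approximated with order $p$ in every Sobolev norm, uniformly in $\mu$. Its discrete version is the object computed in [KPP1, §3.2].

**The scheme m3 of [KPP1].** For $q=1$, the exponent of that scheme is our $Y$ with $p=2$, plus a multiple of $[[L,G_1],L]$, where $L=G_0+\frac12G_1^2$. The extra operator is balanced in $\mathcal D_3$, and its coefficient is odd in $W$ and of weight five. If this term is added to $\lambda$, the proofs of Lemmas 2.7 and 2.8 still apply. So m3, iterated in time and combined with the space discretization used here, has order two for uniformly parabolic equations, with no step restriction.

**Filtering.** The Zakai equation of a periodic signal with smooth coefficients and correlated observation noise has the form (1.1). The $\tau_i$ are the diffusion vector fields of the unobserved noise, and $W$ is the observation under the reference measure. The coefficients $m,y_i$ are then functions of the observed path. With $\mu=0$, Theorem 1.1 gives non-negative approximations of the unnormalized conditional density of every order, with no ellipticity or commutativity assumption.

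## References

[Be] G. Ben Arous, Flots et séries de Taylor stochastiques, *Probab. Theory Related Fields* 81 (1989).

[BCT] S. Blanes, F. Casas, M. Thalhammer, High-order commutator-free quasi-Magnus exponential integrators for non-autonomous linear evolution equations, *Comput. Phys. Commun.* 220 (2017).

[CO] D. Crisan, S. Ortiz-Latorre, A high order time discretization of the solution of the non-linear filtering problem, *Stoch. PDE Anal. Comput.* 8 (2020).

[Fo] J. Foster, Approximating the signature of Brownian motion for high order SDE simulation, arXiv:2409.10118.

[FRS] J. Foster, G. dos Reis, C. Strange, High order splitting methods for SDEs satisfying a commutativity condition, *SIAM J. Numer. Anal.* 62 (2024).

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[GGK] M. Gerencsér, I. Gyöngy, N. Krylov, On the solvability of degenerate stochastic partial differential equations in Sobolev spaces, *Stoch. PDE Anal. Comput.* 3 (2015).

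[GoK] D. Goldman, T. Kaper, Nth-order operator splitting schemes and nonreversible systems, *SIAM J. Numer. Anal.* 33 (1996).

[GOT] C. González, A. Ostermann, M. Thalhammer, A second-order Magnus-type integrator for nonautonomous parabolic problems, *J. Comput. Appl. Math.* 189 (2006).

[GK] I. Gyöngy, N. Krylov, On the splitting-up method and stochastic partial differential equations, *Ann. Probab.* 31 (2003).

[HL] M. Hochbruck, C. Lubich, On Magnus integrators for time-dependent Schrödinger equations, *SIAM J. Numer. Anal.* 41 (2003).

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Je] A. Jentzen, Taylor expansions of solutions of stochastic partial differential equations, *Discrete Contin. Dyn. Syst. B* 14 (2010).

[KPP1] K. Kamm, S. Pagliarani, A. Pascucci, On the stochastic Magnus expansion and its application to SPDEs, *J. Sci. Comput.* 89 (2021); arXiv:2001.01098.

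[KPP2] K. Kamm, S. Pagliarani, A. Pascucci, Numerical solution of kinetic SPDEs via stochastic Magnus expansion, *Math. Comput. Simulation* 207 (2023).

[KR] F. Kastner, A. Rößler, An analysis of approximation algorithms for iterated stochastic integrals and a Julia and MATLAB simulation toolbox, arXiv:2201.08424.

[Kr] A. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems, *SIAM J. Control* 12 (1974).

[LMW] G. Lord, S. Malham, A. Wiese, Efficient strong integrators for linear stochastic systems, *SIAM J. Numer. Anal.* 46 (2008).

[LV] T. Lyons, N. Victoir, Cubature on Wiener space, *Proc. R. Soc. Lond. A* 460 (2004).

[MT] G. Milstein, M. Tretyakov, *Stochastic Numerics for Mathematical Physics*, Springer, 2004.

[Sh] Q. Sheng, Solving linear partial differential equations by exponential splitting, *IMA J. Numer. Anal.* 9 (1989).

[Su] M. Suzuki, General theory of fractal path integrals with applications to many-body theories and statistical physics, *J. Math. Phys.* 32 (1991).

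[TM] A. Tambue, J. D. Mukam, Magnus-type integrator for the finite element discretization of semilinear parabolic non-autonomous SPDEs driven by multiplicative noise, arXiv:1809.04438.
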